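\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Sk}{\mathfrak{S}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{Uniformization theorems for weakly K\"ahler Finsler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cui, Guo and Zhou classified the weakly K\"ahler Finsler metrics of constant holomorphic curvature which are both unitary invariant and of Randers type. We show that either hypothesis can be removed.

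Without any symmetry, we characterize the weakly K\"ahler complex Randers metrics and find all local models of constant holomorphic curvature. A complete non-Hermitian one has nonpositive curvature, and in each dimension $n\geq3$ there are exactly two complete simply connected non-Hermitian models of curvature $-4$. Without the Randers condition, we prove that the unitary invariant metrics form an explicit family with a real parameter $m\geq1$. The known members are $m=1$ and $m=2$.
\end{abstract}

\maketitle

\section{Introduction}

A Hermitian metric has one K\"ahler condition, whereas a complex Finsler metric may be strongly K\"ahler, K\"ahler or weakly K\"ahler \cite{AP}. The first two conditions coincide by a theorem of Chen and Shen \cite{CS}. Cui, Guo and Zhou \cite{CGZ} showed that the third is strictly weaker by classifying the unitary invariant weakly K\"ahler Randers metrics. Smooth examples were found recently by Ge \cite{Ge} and by Li, Li and Qiu \cite{LLQ}.

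Less is known about a complex Randers metric $F=\alpha+|\beta|$ without symmetry. Aldea and Munteanu \cite{AM2} proved that it is a Berwald metric if it is weakly K\"ahler and generalized Berwald. Our first theorem needs no additional hypothesis. Throughout, $M$ is a connected complex manifold of dimension $n\geq2$ and $\beta\not\equiv0$. We write $\nabla$ and $\Tor$ for the Chern connection of $\alpha$ and its torsion, $B$ for the $(1,0)$-vector dual to $\beta$, and $X'$ for the component of $X$ orthogonal to $B$.

\begin{theorem}\label{t1}
A complex Randers metric $F=\alpha+|\beta|$ is weakly K\"ahler if and only if $b=\|\beta\|_\alpha$ is constant and there are a function $\lambda$ with $(1-b^2)\lambda=0$ and an imaginary $1$-form $\eta$ such that, for all $(1,0)$-vectors $X,Y$,
\begin{equation}\label{char}
\begin{gathered}
\nabla_XB=\eta(X)B+\lambda X',\qquad \nabla_{\bar X}B=\eta(\bar X)B,\\
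\Tor(X,Y)=\lambda\big(\beta(X)Y-\beta(Y)X\big).
\end{gathered}
\end{equation}
If $n\geq3$, then near a point where $\lambda\neq0$ there are holomorphic coordinates $(w,y)\in\C\times\C^{n-1}$, a K\"ahler potential $\psi(y)$ and a function $A(x)$ of $x=w+\bar w+\psi(y)$ with $A>0$, $A'>0$, such that
\begin{equation}\label{calabi}
F=\sqrt{A\tau+\tfrac12A'\sigma}+\sqrt{\tfrac12A'\sigma},\qquad \sigma=|\partial x(v)|^2,\quad \tau=\partial\bar\partial x(v,\bar v).
\end{equation}
Conversely, every metric \eqref{calabi} is weakly K\"ahler.
\end{theorem}

\begin{remark}
The metrics of \cite[Theorem 1.1]{CGZ} which are not Hermitian are those for which $\psi$ is the Fubini--Study potential. The shape of \eqref{calabi} is that of Calabi's ansatz \cite{Ca}. Related K\"ahler structures appear in the work of Chiossi and Nagy \cite{CN} on homothetic foliations.
\end{remark}

We turn to metrics of constant holomorphic curvature, which we scale to be $4\kappa$ with $\kappa\in\{1,0,-1\}$. Rigidity theorems are known under Berwald-type conditions \cite{CS1,XZh,XiZ}, and for K\"ahler Finsler metrics with an additional curvature symmetry \cite{LLQ}. The uniformization theorem of \cite{CGZ} says that a non-Hermitian, unitary invariant, weakly K\"ahler Randers metric of constant holomorphic curvature is one of three models. Its authors expressed the hope of extending it to general Randers metrics. We do this next.

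Let $\Sk_0$ be the space of complex symmetric $n\times n$ matrices, $\Sk_{-1}=\{Z\in\Sk_0: I-Z\bar Z>0\}$ the Siegel disc, and $\Sk_1$ the Lagrangian Grassmannian, of which $\Sk_0$ is an affine chart. Write $\Sk_\kappa=\cG_\kappa/U(n)$ as a Hermitian symmetric space. It carries the invariant metric
\[F_\kappa(Z,V)=\big\|(I+\kappa Z\bar Z)^{-1/2}\,V\,(I+\kappa\bar ZZ)^{-1/2}\big\|,\]
where $\|\cdot\|$ is the operator norm.

\begin{theorem}\label{t2}
A complex Randers metric $F$ is weakly K\"ahler of constant holomorphic curvature $4\kappa$ if and only if one of the following holds.
\begin{enumerate}
\item $\kappa=0$, and $F$ is locally the Minkowski metric $|v|+b|v^1|$.
\item Every point is the centre of holomorphic coordinates $(w,\zeta)\in\C\times\C^{n-1}$ in which $F=f^*F_\kappa$, where
\begin{equation}\label{nf}
f(w,\zeta)=\begin{pmatrix}0&\zeta^T\\ \zeta&H(\zeta)\end{pmatrix}+w\begin{pmatrix}1&g(\zeta)^T\\ g(\zeta)&g(\zeta)g(\zeta)^T\end{pmatrix}.
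\end{equation}
For $n\geq3$, $g=\lambda_0\zeta$ and $H=\lambda_0\zeta\zeta^T$ with a constant $\lambda_0\geq0$. For $n=2$, $g$ is an arbitrary holomorphic germ with $g(0)=0$, and $H=2\int_0^\zeta g$.
\end{enumerate}
In case {\rm(2)}, $F$ determines the immersion $f$ up to the action of $\cG_\kappa$.
\end{theorem}

\begin{remark}
The three models of \cite{CGZ} are the pull-backs of $F_\kappa$ by $z\mapsto zz^T$, up to a dilation of $z$. They are incomplete. In dimension two the local models form an infinite-dimensional family, because $\cG_\kappa$ is finite-dimensional.
\end{remark}

There is also a global theorem. Write $z=(z_1,z')$, and let $\mathbb E=\{|z_1|+|z'|^2<1\}$ carry the pull-back of $F_{-1}$ by $z\mapsto\left(\begin{smallmatrix}z_1&z'^T\\ z'&0\end{smallmatrix}\right)$. Let $\mathbb H=\{\varrho>0\}$, where $\varrho=\operatorname{Im}z_1-|\operatorname{Im}z'|^2$, carry the metric
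\begin{equation}\label{H}
F=\frac{\sqrt{\varrho|v'|^2+|\partial\varrho(v)|^2}+|\partial\varrho(v)|}{2\varrho}.
\end{equation}

\begin{theorem}\label{t3}
Let $F$ be a complete weakly K\"ahler complex Randers metric on $M$ of constant holomorphic curvature $4\kappa$. Then $\kappa\neq1$. Suppose moreover that $M$ is simply connected.
\begin{enumerate}
\item If $\kappa=0$, then $(M,F)$ is holomorphically isometric to $(\C^n,|v|+b|v^1|)$.
\item If $\kappa=-1$ and $n\geq3$, then $(M,F)$ is holomorphically isometric to exactly one of $\mathbb E$ and $\mathbb H$, and both occur.
\end{enumerate}
\end{theorem}

Finally we keep the symmetry and drop the Randers condition. On $\C^n\setminus\{0\}$ put, as in \cite{CGZ}, $r=|v|^2$, $t=|z|^2$, $s=|\langle z,v\rangle|^2/r$. Let $\sigma=rs/t^2$ and $\tau=r(t-s)/t^2$. For constants $m\geq1$ and $c>0$ put $T=ct^m$. Where $1+\kappa T>0$, let $F_{\kappa,m,c}$ be the metric whose unit vectors are given by
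\begin{equation}\label{model}
\sqrt\sigma=\frac{1-my+\kappa T(1-y)^m}{m\sqrt T\,(1-y)^{m/2}},\qquad \tau=y\Big(\frac{(1-y)^{1-m}}{T}+\kappa\Big).
\end{equation}
Here $y$ runs from $0$ to the first zero of $\sigma$ in $(0,1]$.

\begin{theorem}\label{t4}
Let $F$ be a unitary invariant complex Finsler metric on an invariant domain $D\subset\C^n\setminus\{0\}$, smooth and strongly pseudoconvex where $\langle z,v\rangle\neq0$. Then $F$ is weakly K\"ahler of constant holomorphic curvature $4\kappa$ if and only if $F=F_{\kappa,m,c}$ for some $m\geq1$ and $c>0$ with $1+\kappa ct^m>0$ on $D$.
\end{theorem}

\begin{remark}\label{rm}
For $m=1$ these are the K\"ahler space forms, and for $m=2$ they are the models of \cite{CGZ}. The others are neither Hermitian nor of Randers type. Only for $m=1$ is $F$ smooth off the zero section.
\end{remark}

We do not give a global list of the complete Randers surfaces of negative curvature, and we do not treat metrics which are neither unitary invariant nor Randers.

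The paper is organized as follows. Section 2 fixes the notation. Section 3 treats unitary invariant metrics and proves Theorem \ref{t4}. Section 4 proves Theorem \ref{t1}, and Section 5 proves Theorems \ref{t2} and \ref{t3}.

\section{Preliminaries}

\begin{definition}
A complex Finsler metric is a continuous function $F$ on $T^{1,0}M$, positive off the zero section, with $F(z,cv)=|c|F(z,v)$ for $c\in\C$. It is strongly pseudoconvex on an open cone $M^\circ\subset T^{1,0}M$ if $G=F^2$ is smooth there and $(G_{j\bar k})$ is positive definite.
\end{definition}

Subscripts denote derivatives in $v$, and subscripts after a semicolon denote derivatives in $z$. All conditions below are imposed on $M^\circ$. For unitary invariant metrics we take $M^\circ=\{\langle z,v\rangle\neq0\}$.

\begin{definition}[See \cite{AM1}]
A complex Randers metric is $F=\alpha+|\beta|$, where $\alpha$ is the norm of a Hermitian metric and $\beta$ is a smooth $(1,0)$-form. It is strongly pseudoconvex on $M^\circ=\{\beta(v)\neq0\}$.
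\end{definition}

Since only $|\beta|$ matters, $\beta$ may be given locally, up to a factor of modulus one.

Let $\delta_k=\partial/\partial z^k-G^{j\bar l}G_{\bar l;k}\,\partial/\partial v^j$, and let $\chi=v^k\delta_k$ be the radial horizontal field. It is the unique vector field of the form
\begin{equation}\label{form}
v^k\frac{\partial}{\partial z^k}+S^k\frac{\partial}{\partial v^k}
\end{equation}
which annihilates all $G_{\bar k}$. As $G=\bar v^kG_{\bar k}$, we have $\chi G=\bar\chi G=0$. Equivalently, $\chi$ is the unique field \eqref{form} annihilating all $F_{\bar k}$.

\begin{definition}[See \cite{AP}]
Let $\Gamma^j_{k;l}=G^{j\bar i}\delta_lG_{k\bar i}$. The metric $F$ is weakly K\"ahler if $G_j(\Gamma^j_{k;l}-\Gamma^j_{l;k})v^l=0$. Its holomorphic curvature is $K_F=2G^{-2}G_j\,\bar\chi\chi(v^j)$.
\end{definition}

Euler's identities give $G_j\Gamma^j_{k;l}=\delta_lG_k$ and $v^l\delta_kG_l=G_{;k}$. Hence, as is well known, $F$ is weakly K\"ahler if and only if
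\begin{equation}\label{wk}
\chi(G_k)=G_{;k}\ \text{ for all }k,\qquad\text{equivalently}\qquad \chi(F_k)=F_{;k}\ \text{ for all }k.
\end{equation}
The contraction of \eqref{wk} with $v^k$ holds for every metric, since $\chi G=0$. From $\bar\chi(G_j)=0$ and $\chi G=0$ we also get
\begin{equation}\label{K}
K_F=\frac2{G^2}\,\bar\chi\big(G_j\,\chi(v^j)\big)=-\frac4{F^3}\,\bar\chi\big(v^jF_{;j}\big).
\end{equation}

\section{Unitary invariant Finsler metrics}

Let $F$ be as in the hypothesis of Theorem \ref{t4}. Put $x=\log t$ and $\xi=\partial x(v)$, so that $\sigma=|\xi|^2$ and $\tau=\partial\bar\partial x(v,\bar v)$. Then $G$ is a function of $(x,\sigma,\tau)$, homogeneous of degree one in $(\sigma,\tau)$ and smooth for $\sigma>0$, $\tau\geq0$. Define
\[\rho=G_\sigma,\qquad q=G_\tau,\qquad u=\tau q/G .\]
Strong pseudoconvexity means that $\log G(x,1,|\zeta|^2)$ is strictly plurisubharmonic in $\zeta\in\C^{n-1}$. This says that $u$ has positive derivative as a function of $\tau/\sigma\in[0,\infty)$. Now $u$ is the slope of the convex function $a\mapsto\log G(x,1,e^a)$, and $0<G(x,0,1)<\infty$. Hence $u\to1$ as $\tau/\sigma\to\infty$.

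We may therefore regard $\rho$ and $q$ as positive smooth functions of $x$ and $u\in[0,1)$. They determine $F$, because unit vectors satisfy $\sigma=(1-u)/\rho$ and $\tau=u/q$. The relation $\rho\,d\sigma+q\,d\tau=0$, valid on unit vectors at fixed $x$, becomes
\begin{equation}\label{rel}
(1-u)q\rho_u+u\rho q_u=0 .
\end{equation}
The next lemma is a form of the equations of \cite{Zh,WXZ,CGZ} adapted to these variables. Put
\[Y=\frac1\rho\frac{\partial}{\partial x}-\frac uq\frac{\partial}{\partial u},\qquad P=(1-u)^2\rho .\]

\begin{lemma}\label{l31}
$F$ is weakly K\"ahler if and only if $Yq=1$. In that case $K_F=4u^2/q-2Y^2P$.
\end{lemma}

\begin{proof}
Use coordinates $z=e^w(1,y)$, so that $x=w+\bar w+\psi$ with $\psi=\log(1+|y|^2)$. By invariance it suffices to compute at $y=0$. Give $w$ the index $0$ and $y$ the indices $i,j,k\geq1$. Then $\xi=v^0+\psi_iv^i$, $\tau=\psi_{i\bar j}v^i\bar v^j$, and
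\[G_{\bar0}=\rho\xi,\qquad G_{\bar j}=\rho\xi\psi_{\bar j}+q\psi_{i\bar j}v^i .\]
So $\chi(\rho\xi)=0$, and $q\chi(v^j)=-(\rho\xi+\chi q)v^j$ at $y=0$. It follows that $\chi(\tau q)=-\rho\xi\tau$. Since $\chi x=\xi$, the field $\chi$ acts on functions of $(x,u)$ as $\xi\rho Y$.

At $y=0$ we have $\chi(G_j)=(\chi q)\bar v^j$ and $G_{;j}=\rho\xi\bar v^j$. The equation of index $0$ in \eqref{wk} follows from the others, since $v^0\neq0$. Thus \eqref{wk} is equivalent to $Yq=1$.

Assume this, so that $q\chi\tau=-2\rho\xi\tau$. Restrict to $G=1$, where $\sigma\rho=1-u$ and $\tau=-Yu$. Then
\begin{align*}
G_0\chi(v^0)+G_j\chi(v^j)&=\rho\bar\xi\big(\chi\xi-\psi_{ij}v^iv^j\big)+q\big(\chi\tau-\psi_{ik\bar j}v^iv^k\bar v^j\big)\\
&=-\frac{\xi\,YP}{1-u}-\rho\bar\xi\psi_{ij}v^iv^j-q\psi_{ik\bar j}v^iv^k\bar v^j .
\end{align*}
Apply $\bar\chi$ at $y=0$ and use $\bar\chi\xi=\tau$. The three terms give $-Y^2P$, $0$ and $2q\tau^2$. Now use \eqref{K}.
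\end{proof}

Put
\[\ell=uq,\qquad \Gamma=(1-u)q_u,\qquad \gamma=(1-u)\rho/q+u+\kappa q .\]

\begin{lemma}\label{l32}
If $F$ is weakly K\"ahler and $K_F=4\kappa$, then $Y\gamma=0$ and
\begin{equation}\label{gam}
\gamma_u=\kappa(\ell_u+2\Gamma),\qquad \gamma(\ell_u+\Gamma)=\ell_u+\ell\gamma_u .
\end{equation}
\end{lemma}

\begin{proof}
By continuity we may assume $u>0$. We have $Yq=1$, $Y\ell=0$ and $Y^2P=2\ell^2/q^3-2\kappa$. Hence
\[Q:=qP=\ell^2+c_1q+c_2q^2-\kappa q^3,\]
where $c_1,c_2$ are smooth functions with $Yc_1=Yc_2=0$.

Let $e=-\rho_u/\rho$. By \eqref{rel}, $(1-u)e=uq_u/q$ and
\[[\partial_u,Y]=eY+\frac{e-1}q\,\partial_u .\]
Applying this to $\ell,c_1,c_2$ and $q$ shows that $\ell_u$, $(c_1)_u$, $(c_2)_u$ and $\Gamma$ all solve the equation $Yh=(1-e)h/q$. Along an integral curve of $Y$ they are therefore constant multiples of one nonvanishing function. Such a curve is parametrized by $q$. So a polynomial relation in $q,\ell,c_1,c_2$ which is linear and homogeneous in these four functions holds, after division by the common factor, identically in $q$.

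From the definitions,
\[q_u=\frac{\Gamma q}{q-\ell},\qquad e=\frac{\ell\Gamma}{(q-\ell)^2},\qquad \frac1{1-u}+e=\frac{\ell_u}{q-\ell}.\]
Differentiating $Q=q(1-u)^2\rho$ in $u$ now gives
\[(q-\ell)^2\big(2\ell\ell_u+(c_1)_uq+(c_2)_uq^2\big)+\Gamma q(q-\ell)Q'=\big(\Gamma q-2\ell_u(q-\ell)\big)Q,\]
where $Q'$ is the derivative of the cubic $Q$. If $\Gamma\neq0$ on the curve, setting $q=\ell$ shows that $\ell$ is a root of $Q$. If $\Gamma=0$, then $\ell_u\neq0$, and the same follows after dividing by $q-\ell$.

Thus $R:=Q/(q-\ell)=(1-u)\rho$ is a quadratic polynomial in $q$ along each curve. Its constant term is $-\ell$ and its coefficient of $q^2$ is $-\kappa$. That is, $R=-\ell+\gamma q-\kappa q^2$ with $Y\gamma=0$. In particular $\gamma_u$ also solves $Yh=(1-e)h/q$. Finally $R_u/R=-\ell_u/(q-\ell)$, so
\[(q-\ell)(\gamma_uq-\ell_u)+\Gamma q(\gamma-2\kappa q)+\ell_u(-\ell+\gamma q-\kappa q^2)=0 .\]
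The coefficients of $q^2$ and $q$ give \eqref{gam}.
\end{proof}

\begin{lemma}\label{l33}
$F_{\kappa,m,c}$ is a complex Finsler metric, strongly pseudoconvex where $\sigma>0$, and weakly K\"ahler of holomorphic curvature $4\kappa$. It satisfies $\rho+\kappa(1-u)q^2>0$. At $u=0$ it has $q=mT/(1+\kappa T)$ and $\rho=q^2/T$.
\end{lemma}

\begin{proof}
Put $E=\kappa T(1-y)^{m-1}>-1$ and $J=(1-y)(1+E)+(m-1)y>0$. The condition $\sqrt\sigma>0$ in \eqref{model} reads
\begin{equation}\label{range}
(m-1)y<(1-y)(1+E).
\end{equation}
The first zero of $\sigma$ is less than $1$ if $m>1$, and equals $1$ if $m=1$. Differentiation gives
\begin{equation}\label{der}
\frac{d\sqrt\sigma}{dy}=-\frac{J}{2\sqrt T(1-y)^{1+m/2}},\qquad\frac{d\tau}{dy}=\frac J{T(1-y)^m}.
\end{equation}
So $\tau/\sigma$ increases from $0$ to $\infty$ with positive derivative, and \eqref{model} defines a metric which is smooth for $\sigma>0$.

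From $\rho\,d\sigma+q\,d\tau=0$ and $\rho\sigma+q\tau=1$ we obtain $\rho,q>0$ and
\begin{gather*}
q=\frac{mT}{(1-y)^{1-m}+\kappa T(1+(m-1)y)},\qquad (1-u)\rho=\frac{q^2(1-y)^{2-m}}T,\\
\frac{m(1-u)}u=\frac{1-y}y-\frac{m-1}{1+E}.
\end{gather*}
The first two formulas give the values at $u=0$. The last expression has $y$-derivative
\[-\frac1{y^2}-\frac{(m-1)^2E}{(1-y)(1+E)^2}.\]
This is clearly negative if $E\geq0$, and it is negative by \eqref{range} if $E<0$. Also $u_y=m$ at $y=0$. Hence the metric is strongly pseudoconvex.

Put $p=yq$ and $h=m+(1-m)\kappa p$. The formulas above give
\[\ell=ph,\qquad (1-u)\rho=(q-p)(h-\kappa q),\qquad ce^{mx}=\frac{q^m(q-p)^{1-m}}{h-\kappa q}.\]
By \eqref{range}, $p_y>0$, so $(x,p)$ are coordinates. At fixed $p$,
\[m\,dx=\Big(\frac mq+\frac{1-m}{q-p}+\frac\kappa{h-\kappa q}\Big)dq=\frac{m(q-\ell)\,dq}{q(q-p)(h-\kappa q)}=\frac{m\,dq}\rho .\]
Thus $\rho^{-1}\partial_x|_p$ sends $q$ to $1$ and $u=\ell/q$ to $-u/q$. It therefore equals $Y$, and $Yq=1$. At fixed $p$, the function $P=(1-\ell/q)(q-p)(h-\kappa q)$ differs from $\ell^2/q-\kappa q^2$ by an affine function of $q$. Lemma \ref{l31} gives $K_F=4\kappa$.

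The inequality $\rho+\kappa(1-u)q^2>0$ needs proof only for $\kappa=-1$. Then $T<1$ and $u=yh\geq y$, so $(1-u)\rho>q^2(1-y)^2\geq q^2(1-u)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Sufficiency is Lemma \ref{l33}. Conversely, assume that $F$ is weakly K\"ahler with $K_F=4\kappa$. On $u=0$ we have $Y=\rho^{-1}\partial_x$. So $m=\gamma(x,0)$ is constant, and $q_x=\rho=q(m-\kappa q)$ there. It follows that $T:=(q^2/\rho)|_{u=0}$ satisfies $T_x=mT$, whence $T=ct^m$ with $c>0$.

Fix $x$ and put
\[\delta=\gamma-1-\kappa\ell=(1-u)(\rho/q-1+\kappa q),\qquad\omega=2-\gamma=1-\kappa\ell-\delta .\]
Equations \eqref{gam} give
\begin{equation}\label{del}
\delta_u=2\kappa\Gamma,\qquad\delta\ell_u+(\gamma-2\kappa\ell)\Gamma=0,
\end{equation}
and consequently $\delta_u\omega-2\delta\omega_u=0$.

Suppose that $m<1$, that is, $\delta(0)<0$. Let $[0,u_0)$ be the maximal interval on which $\delta<0$. On it
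\[0<\rho<q(1-\kappa q),\qquad \omega>(1-u)+u(1-\kappa q),\]
so $\delta=-c_0\omega^2$ with a constant $c_0>0$. Then $\delta\leq-c_0(1-u)^2$, which forces $u_0=1$. For unit vectors,
\[c_0u^2(1-\kappa q)^2<-\delta<(1-u)(1-\kappa q)=\sigma\rho(1-\kappa q)<\sigma q(1-\kappa q)^2 .\]
Since $q=u/\tau$, this gives $\tau/\sigma<1/(c_0u)$. But $\tau/\sigma\to\infty$ as $u\to1$. Hence $m\geq1$.

At $u=0$ we now have $1+\kappa T=m/(m-\kappa q)>0$ and $q=mT/(1+\kappa T)$. The second equation of \eqref{del} is
\[\big(\rho+\kappa(1-u)q^2\big)q_u=q\,(q-\kappa q^2-\rho).\]
Together with \eqref{rel} this is a system of ordinary differential equations for $(q,\rho)$ on $[0,1)$. By Lemmas \ref{l32} and \ref{l33}, $F_{\kappa,m,c}$ gives a solution with the same initial values, and the system is regular along that solution. By uniqueness, $F=F_{\kappa,m,c}$.
\end{proof}

We verify Remark \ref{rm}. For $m=1$ and $m=2$, eliminating $y$ from \eqref{model} gives respectively
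\[\frac{T\sigma}{(1+\kappa T)^2}+\frac{T\tau}{1+\kappa T}=1,\qquad T\tau+2\sqrt{T\sigma}=1+\kappa T .\]
These are the unit spheres of the space forms and of the models of \cite{CGZ}. By \eqref{der}, $d\tau/d\sqrt\sigma=-2(1-y)^{1-m/2}/\sqrt T$. For $m>1$ this does not vanish at $\sigma=0$, so $F$ is not differentiable there. It is independent of $y$ only for $m=2$, whereas it is constant on each unit sphere of the non-Hermitian metrics of \cite[Theorem 1.1]{CGZ}.

\section{Weakly K\"ahler complex Randers metrics}

Let $\langle\cdot,\cdot\rangle$ be the Hermitian product of $\alpha$, linear in the first argument, so that $\beta(X)=\langle X,B\rangle$. We first work where $b\neq0$. Write $v=v_1B/b+v'$, abbreviate $\beta(v)=bv_1$ to $\beta$, and put
\[\varepsilon=\beta/|\beta|,\qquad P=v/\alpha+\varepsilon B .\]
Then $2F_kX^k=\langle X,P\rangle$. We pull $\nabla$ back to $M^\circ$, where $v$ is the tautological section and $\nabla_{\bar\chi}v=0$. Put
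\[S=\langle\nabla_vB,v\rangle,\qquad N=(\nabla_v\beta)(v),\qquad Q=\langle\nabla_vB,B\rangle,\qquad \Delta=b^2\alpha^2+|\beta|^2 .\]
For $X\in\ker\beta$, put
\[\Theta_X=\langle\Tor(X,v),v\rangle,\qquad \Gamma_X=\bar\beta\,\partial\beta(X,v)+\beta\langle\nabla_XB,v\rangle .\]
At a fixed point of $M$ all of these are polynomials in $(v,\bar v)$.

\begin{lemma}\label{l41}
$F$ is weakly K\"ahler if and only if, for all $X\in\ker\beta$,
\begin{align}
\langle X,v\rangle(\beta S+\bar\beta N)&=\Delta\Theta_X+2\alpha^2\Gamma_X,\label{A}\\
\langle X,v\rangle\,\beta\,(b^2S-\bar\beta Q)&=\Delta\Gamma_X+2|\beta|^2\Theta_X .\label{B}
\end{align}
\end{lemma}

\begin{proof}
Let $a=\chi\alpha=-\chi|\beta|$ and $c=\chi\varepsilon/\varepsilon$. The equations $\chi(F_{\bar k})=0$ say that $\nabla_\chi P=0$, that is,
\begin{equation}\label{spray}
\frac{\nabla_\chi v}\alpha-\frac{a}{\alpha^2}\,v+\varepsilon cB+\varepsilon\nabla_vB=0 .
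\end{equation}
From $\chi\bar\beta=S$ we get $c|\beta|=-a-\varepsilon S$. From $\chi\beta=N+\langle\nabla_\chi v,B\rangle$ we then get $\langle\nabla_\chi v,B\rangle=-\varepsilon(2a+\varepsilon S)-N$. Pairing \eqref{spray} with $B$ yields
\begin{equation}\label{a}
-\frac a{\alpha^2}\big(\Delta+2\alpha|\beta|\big)=\frac{\beta S+\bar\beta N}\alpha+\frac{\beta(b^2S-\bar\beta Q)}{|\beta|}.
\end{equation}

Extend $X$ and $v$ as fields with constant coefficients in a holomorphic chart. Then
\begin{align*}
2X^kF_{;k}&=\langle\nabla_Xv,P\rangle+\bar\varepsilon(\nabla_X\beta)(v)+\varepsilon\langle\nabla_XB,v\rangle,\\
2X^k\chi(F_k)&=\langle\nabla_vX,P\rangle-\frac a{\alpha^2}\langle X,v\rangle+(\chi\bar\varepsilon)\beta(X)+\bar\varepsilon(\nabla_v\beta)(X).
\end{align*}
Since $v$ and $\ker\beta$ span the tangent space, it suffices to impose \eqref{wk} for $X\in\ker\beta$. We have $\nabla_Xv-\nabla_vX=\Tor(X,v)$ and
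\begin{equation}\label{db}
\partial\beta(X,v)=(\nabla_X\beta)(v)-(\nabla_v\beta)(X)+\beta(\Tor(X,v)).
\end{equation}
So \eqref{wk} becomes
\[-\frac{a}{\alpha^2}\langle X,v\rangle=\frac{\Theta_X}\alpha+\frac{\Gamma_X}{|\beta|}.\]
Substitute \eqref{a} and clear denominators. The result is $|\beta|P_1+\alpha P_2=0$, where the polynomials $P_1$ and $P_2$ are the differences of the two sides of \eqref{A} and \eqref{B}. Since $n\geq2$, $\alpha^2$ is an irreducible polynomial in $(v,\bar v)$. Comparing its multiplicity on the two sides of $|\beta|^2P_1^2=\alpha^2P_2^2$ gives $P_1=P_2=0$.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem \ref{t1}]
Assume \eqref{A} and \eqref{B}, and treat $v$ and $\bar v$ as independent variables. Note that
\[\Delta=b^2(|v'|^2+2|v_1|^2),\qquad b^2S-\bar\beta Q=b^2\langle\nabla_vB,v'\rangle .\]
By \eqref{B}, $\beta$ divides $\Gamma_X$. Hence $\partial\beta(X,v)=k(X)\beta$ for a linear form $k$ on $\ker\beta$, and
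\begin{equation}\label{B2}
b^2\langle X,v\rangle\langle\nabla_vB,v'\rangle=\Delta\big(k(X)\bar\beta+\langle\nabla_XB,v\rangle\big)+2\bar\beta\Theta_X .
\end{equation}
Setting $\bar v_1=0$ gives $\langle X,v'\rangle\langle\nabla_vB,v'\rangle=|v'|^2\langle\nabla_XB,v'\rangle$. The coefficient of $v_1$ shows that $(\nabla_BB)'=0$. Taking $v'\perp X$ shows that $(\nabla_XB)'$ is a multiple of $X$ for every $X\in\ker\beta$. Therefore
\[\nabla_vB=\eta_0(v)B+\lambda v'\]
for a function $\lambda$ and a $(1,0)$-form $\eta_0$. Now \eqref{B2} reads
\[\Theta_X=-\lambda\beta\langle X,v\rangle-\tfrac12\Delta\,(k+\eta_0)(X).\]
Since $\Theta_X$ vanishes at $v=X$, we get $k=-\eta_0$ on $\ker\beta$. Thus $\Tor(X,v)=-\lambda\beta(v)X$ for $X\in\ker\beta$, which is the torsion formula in \eqref{char}. Also $\Gamma_X=-\Theta_X=\lambda\beta\langle X,v\rangle$.

As $S=\lambda|v'|^2+\eta_0(v)\bar\beta$, equation \eqref{A} becomes
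\[\bar\beta\big(N+\eta_0(v)\beta\big)=(1-b^2)\lambda\beta\big(|v'|^2+2|v_1|^2\big).\]
The right side is divisible by $\bar\beta$ only if $(1-b^2)\lambda=0$, so both sides vanish. Hence the symmetric part of the bilinear form
\[(X,v)\mapsto(\nabla_X\beta)(v)+\eta_0(X)\beta(v)\]
is zero. Its skew part is zero by \eqref{db}, since $k=-\eta_0$ and $\beta\circ\Tor=0$. So $\nabla_X\beta=-\eta_0(X)\beta$, that is, $\nabla_{\bar X}B=-\overline{\eta_0(X)}B$.

This proves \eqref{char} with $\eta=\eta_0-\bar\eta_0$, and \eqref{char} gives $d(b^2)=0$. Thus the continuous function $b$ is locally constant on $\{b\neq0\}$, and so it is constant on $M$.

Conversely, \eqref{char} gives $\Gamma_X=-\Theta_X=\lambda\beta\langle X,v\rangle$ and
\begin{equation}\label{vals}
\beta S+\bar\beta N=\lambda\beta|v'|^2,\qquad b^2S-\bar\beta Q=b^2\lambda|v'|^2 .
\end{equation}
Then \eqref{B} holds, and \eqref{A} holds because $(1-b^2)\lambda=0$.
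\end{proof}

Suppose now that $b=1$. Complete $\beta$ to a local unitary coframe $(\beta,\theta)$, with $\theta$ a column of $n-1$ forms, and put $\Omega=\theta^T\wedge\bar\theta$. Then \eqref{char} is equivalent to
\begin{equation}\label{S}
d\beta=-\eta\wedge\beta-\bar\lambda\Omega,\qquad d\theta=2\lambda\beta\wedge\theta-\Psi\wedge\theta
\end{equation}
for some skew-Hermitian matrix $\Psi$ of $1$-forms. Indeed, both say that the unitary connection with matrix $\left(\begin{smallmatrix}\eta&-\bar\lambda\bar\theta^T\\ \lambda\theta&\Psi\end{smallmatrix}\right)$ has torsion $(0,\lambda\beta\wedge\theta)$, and a unitary connection with torsion of type $(2,0)$ is the Chern connection. The form $\lambda\beta$ does not depend on the phase of $\beta$. We call a form horizontal if it involves only $\theta$ and $\bar\theta$.

\begin{proof}[End of the proof of Theorem \ref{t1}]
Let $n\geq3$ and $\lambda\neq0$. Choose the phase of $\beta$ so that $\lambda>0$. By \eqref{S},
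\[d\Omega=\varsigma\wedge\Omega,\quad\text{where }\varsigma=2\lambda(\beta+\bar\beta),\qquad d(\beta+\bar\beta)=-\eta\wedge(\beta-\bar\beta).\]
So $d\varsigma$ lies in the ideal generated by $\beta,\bar\beta$, and $d\varsigma\wedge\Omega=0$. Since $n-1\geq2$, multiplication by $\Omega$ is injective on horizontal forms of degree at most one. Hence $d\varsigma=0$, and locally $\varsigma=d\log A$ with $A>0$.

By \eqref{char}, $B$ spans a holomorphic line field. The form $\Omega/A$ is closed and is annihilated by $B$ and $\bar B$. It therefore descends to the local leaf space, where it equals $\partial\bar\partial\psi$ for a K\"ahler potential $\psi(y)$.

Write $dA=h(\beta+\bar\beta)$ with $h=2\lambda A$. Then $dh\wedge(\beta+\bar\beta)=h\eta\wedge(\beta-\bar\beta)$, so $dh$ and $\eta$ have no horizontal part. Write $dh=c\beta+\bar c\bar\beta$. The horizontal part of $d(dh)=0$ shows that $c$ is real. Hence $h$ is a function of $A$.

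Define $x$ by $dx=2\,dA/h^2$. Then $A'=h^2/2$ and $\partial x=2\beta/h$. By \eqref{S},
\[\partial\bar\partial x=-d(2\beta/h)=\Omega/A+c'\beta\wedge\bar\beta\]
for some function $c'$. The last term is closed, while $d(\beta\wedge\bar\beta)=-\lambda(\beta+\bar\beta)\wedge\Omega$. So $c'=0$. Thus $x-\psi=w+\bar w$ with $w$ holomorphic, and $dw(B)\neq0$. Finally $|\beta|^2=\frac12A'\sigma$ and $|\theta|^2=A\tau$, which is \eqref{calabi}.

Conversely, let $\theta_0$ be a unitary coframe of the K\"ahler metric with potential $\psi$, with $d\theta_0=-\Psi_0\wedge\theta_0$. Then $\beta=\sqrt{A'/2}\,\partial x$ and $\theta=\sqrt A\,\theta_0$ satisfy \eqref{S} with
\[\lambda=\frac{\sqrt{A'/2}}A,\qquad\eta=\frac{A''}{2A'}(\partial x-\bar\partial x),\qquad\Psi=\Psi_0+\frac{A'}{2A}(\partial x-\bar\partial x)I .\qedhere\]
\end{proof}

\section{Uniformization of weakly K\"ahler complex Randers metrics}

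We first treat $\lambda\equiv0$. This is the Berwald case, for which rigidity goes back to Chen and Shen \cite{CS1}.

\begin{lemma}\label{l51}
If $F$ is weakly K\"ahler, $\lambda\equiv0$ and $K_F$ is constant, then $K_F=0$, $\alpha$ is a flat K\"ahler metric, and the line $\C B$ is parallel.
\end{lemma}

\begin{proof}
By \eqref{char}, $\alpha$ is K\"ahler and $\C B$ is parallel. So $\alpha$ is locally the product of a Riemann surface and a K\"ahler manifold, with holomorphic curvatures $K_1$ and $K_2(v')$. By \eqref{vals} and \eqref{a} we have $a=0$ and $c=-\eta(v)$. Then \eqref{spray} gives $\nabla_\chi v=0$. Hence $K_FF^3=2\langle R(v,\bar v)v,P\rangle$, where $R$ is the curvature of $\alpha$. Explicitly,
\[K_F\,\alpha(\alpha+b|v_1|)^3=K_1|v_1|^4+K_2(\alpha^2-|v_1|^2)^2+bK_1\alpha|v_1|^3 .\]
For a fixed direction of $v'$ this is a polynomial identity in $\alpha$ and $|v_1|$. The coefficient of $\alpha^3|v_1|$ gives $K_F=0$, and then $K_1=K_2=0$.
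\end{proof}

Now let $F$ be weakly K\"ahler with $b=1$. Define the symmetric and skew-Hermitian matrices of $1$-forms
\begin{equation}\label{WPhi}
W=\begin{pmatrix}2\beta&\theta^T\\ \theta&0\end{pmatrix},\qquad\Phi=\begin{pmatrix}\eta/2&-\bar\lambda\bar\theta^T\\ \lambda\theta&\Psi-\frac\eta2I\end{pmatrix}.
\end{equation}
The singular values of $W(v)$ are $\alpha+|\beta|$, $\alpha-|\beta|$ and zeros. Hence $F(v)=\|W(v)\|$. The equations \eqref{S} are equivalent to
\begin{equation}\label{dW}
dW+\Phi\wedge W+(\Phi\wedge W)^T=0 .
\end{equation}
Put $\cF=d\Phi+\Phi\wedge\Phi$. For $v\in M^\circ$, let $a$ be the unit column vector which is a positive multiple of $(\varepsilon^{1/2}F,\ \bar\varepsilon^{1/2}\theta(v))$. It is defined up to sign and satisfies $W(v)\bar a=Fa$.

\begin{lemma}\label{l52}
$K_F=4F^{-2}\,a^*\cF(v,\bar v)\,a$.
\end{lemma}

\begin{proof}
Let $\cD$ denote the unitary connection $d+\Phi$ on $\C^n$ and the connections it induces on tensors. Put $W_k=W(\partial/\partial z^k)$ and $C=aa^T$. By \eqref{dW}, $\cD_{\bar l}W_k=0$. The maximum of $\operatorname{Re}(e^*W(v)\bar e)$ over unit vectors $e$ equals $F$ and is attained at $\pm a$. Its first variation gives
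\[2F_k=\tr(W_k\bar C),\qquad 2F_{;j}=v^k\tr\big((\cD_jW_k)\bar C\big).\]

The map $X\mapsto W(X)\bar a$ is an isomorphism onto $\C^n$, since $a_1\neq0$. So there is a unique field $\tilde\chi$ of the form \eqref{form} with $\cD_{\tilde\chi}(W(v))\,\bar a=0$. We also have $\cD_{\tilde\chi}\overline{W(v)}=0$.

The Hermitian matrix $L=W(v)\overline{W(v)}$ has the simple eigenvalue $F^2$, with projector $\Pi=aa^*$. By the choice of $\tilde\chi$ and the symmetry of $W$,
\[(\cD_{\tilde\chi}L)\Pi=\Pi(\cD_{\tilde\chi}L)=0 .\]
Differentiating $L\Pi=\Pi L=F^2\Pi$ therefore gives $\tilde\chi F=0$ and $\cD_{\tilde\chi}\Pi=0$. Since $FC=\Pi W(v)$ and $F\bar C=\Pi^T\overline{W(v)}$, both $C$ and $\bar C$ are parallel along $\tilde\chi$. Hence $\tilde\chi(F_{\bar k})=0$, which means that $\tilde\chi=\chi$.

It follows that $\bar C$ is parallel along $\bar\chi$. Also $\cD_{\bar l}\cD_jW_k=-\cF_{j\bar l}W_k-W_k\cF_{j\bar l}^T$. Thus
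\[2\bar\chi(v^jF_{;j})=-2a^*\cF(v,\bar v)W(v)\bar a=-2F\,a^*\cF(v,\bar v)a,\]
and \eqref{K} finishes the proof.
\end{proof}

The next proposition shows that the holomorphic curvature controls all of $\cF$.

\begin{proposition}\label{flat}
$K_F=4\kappa$ if and only if $\cF=\kappa W\wedge\bar W$. In that case
\begin{equation}\label{dl}
(d\lambda-\lambda\eta+2\lambda^2\beta+2\kappa\bar\beta)\wedge\theta=0 .
\end{equation}
\end{proposition}

\begin{proof}
The matrix $\cR=\cF-\kappa W\wedge\bar W$ is skew-Hermitian. By Lemma \ref{l52}, $K_F=4\kappa$ if and only if
\begin{equation}\label{aRa}
a^*\cR(v,\bar v)a=0\qquad\text{for all }v\in M^\circ .
\end{equation}
We must show that this forces $\cR=0$.

By \eqref{S}, the lower left block of $\cR$ is $\cR_{21}=\varpi\wedge\theta$, where $\varpi$ is the $1$-form in parentheses in \eqref{dl}. The matrix $W\wedge\bar W\wedge W$ is skew-symmetric, so differentiating \eqref{dW} gives $\cR\wedge W+(\cR\wedge W)^T=0$. Two blocks of this identity are
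\begin{equation}\label{bi}
2\cR_{11}\wedge\beta=-\bar\varpi\wedge\Omega,\qquad\big(\cR_{22}+(\cR_{11}-2\varpi\wedge\beta)I\big)\wedge\theta=0 .
\end{equation}

The first equation shows that $\varpi=\mu\bar\beta$ for a function $\mu$ if $n\geq3$. If $n=2$, it shows that $\varpi\equiv\mu\bar\beta+\Lambda\bar\theta$ modulo $\theta$ for functions $\mu,\Lambda$. For $n\geq3$ we omit all terms containing $\Lambda$. Since $\cR_{11}$ is imaginary, the same equation shows that $\mu$ is real and
\[\cR_{11}=c\,\beta\wedge\bar\beta-\tfrac12\mu\Omega\]
with $c$ real. Put
\[\Sigma=\cR_{22}+\big(\cR_{11}-2\mu\bar\beta\wedge\beta-2\Lambda\bar\theta\wedge\beta+2\bar\Lambda\theta\wedge\bar\beta\big)I .\]
This matrix is skew-Hermitian, and $\Sigma\wedge\theta=0$ by \eqref{bi}. So its entries lie in the ideal generated by $\theta$, and by conjugation in the ideal generated by $\bar\theta$. Therefore
\[\Sigma^i_j=\Sigma^i_{jk\bar l}\,\theta^k\wedge\bar\theta^l,\]
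with coefficients symmetric in $j,k$ and hence also in $i,l$.

For $\zeta\in\C^{n-1}$ with $|\zeta|<1$, take the vector $v$ with $\theta(v)=\zeta$ and $\beta(v)=h:=(1-|\zeta|^2)/2$. Then $F(v)=1$ and $a$ is proportional to $(1,\zeta)$. Equation \eqref{aRa} becomes
\begin{multline*}
(1-|\zeta|^2)\big(ch^2-\tfrac12\mu|\zeta|^2\big)-2\mu h(1+h)|\zeta|^2\\
-2(1+2h)|\zeta|^2\operatorname{Re}(\Lambda\bar\zeta)+\Sigma^i_{jk\bar l}\,\bar\zeta^i\zeta^j\zeta^k\bar\zeta^l=0 .
\end{multline*}
The terms of degree $0$, $2$ and $3$ in $\zeta$ give successively $c=0$, $\mu=0$ and $\Lambda=0$. The quartic then vanishes, and $\Sigma=0$ by polarization. Thus $\cR=0$, and \eqref{dl} is the equation $\cR_{21}=0$.
\end{proof}

We integrate these equations by Cartan's method of moving frames \cite{Gr}. Realize $\cG_\kappa$ as the connected matrix group whose Lie algebra consists of the matrices
\begin{equation}\label{MC}
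\begin{pmatrix}\Phi&W\\ -\kappa\bar W&\bar\Phi\end{pmatrix},\qquad\Phi^*=-\Phi,\quad W^T=W .
\end{equation}
An element $\mathsf g=\left(\begin{smallmatrix}P&Q\\ -\kappa\bar Q&\bar P\end{smallmatrix}\right)$ acts by $Z\mapsto(PZ+Q)(\bar P-\kappa\bar QZ)^{-1}$. If $\mathsf g$ is a map into $\cG_\kappa$ with $\mathsf g^{-1}d\mathsf g$ written as in \eqref{MC}, then $f=\mathsf g\cdot0$ satisfies, in the affine chart,
\begin{equation}\label{df}
df=(P^*)^{-1}W\bar P^{-1},\qquad f^*F_\kappa=\|W\| .
\end{equation}
The Maurer--Cartan equation consists of \eqref{dW} and $\cF=\kappa W\wedge\bar W$.

\begin{definition}
A holomorphic immersion of an $n$-manifold into $\Sk_\kappa$ is admissible if each of its tangent spaces has the form $\{ez^T+ze^T:z\in\C^n\}$ for some nonzero $e\in\C^n$.
\end{definition}

Symplectic fractional linear maps act on tangent vectors by congruence, so they preserve admissibility. Admissible immersions are the integral manifolds of a Schubert differential system of the kind studied by Bryant \cite{Br}. We solve this particular system directly below.

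\begin{proposition}\label{imm}
The weakly K\"ahler Randers metrics with $b=1$ and $K_F=4\kappa$ are locally exactly the metrics $f^*F_\kappa$ with $f$ admissible. The metric determines $f$ up to $\cG_\kappa$.
\end{proposition}

\begin{proof}
Given such a metric, the forms \eqref{WPhi} satisfy the Maurer--Cartan equation by Proposition \ref{flat}. Locally they therefore come from a map $\mathsf g$ into $\cG_\kappa$. By \eqref{df}, $f=\mathsf g\cdot0$ is an admissible holomorphic immersion with $f^*F_\kappa=F$.

Conversely, an admissible $f$ has a local lift $\mathsf g$ for which $W$ has the form \eqref{WPhi}, with $(\beta,\theta)$ a coframe of $(1,0)$-forms. Then $f^*F_\kappa=\sqrt{|\beta|^2+|\theta|^2}+|\beta|$. Let $\pi=\Phi_{21}$. The lower right block of \eqref{dW} says that
\begin{equation}\label{pi}
\pi^i\wedge\theta^j+\pi^j\wedge\theta^i=0 .
\end{equation}
Taking first $i=j$ and then $i\neq j$ gives $\pi=\lambda\theta$ for a function $\lambda$. So $\Phi$ also has the form \eqref{WPhi}, and \eqref{S} holds. Theorem \ref{t1} and Proposition \ref{flat} show that $f^*F_\kappa$ is weakly K\"ahler of curvature $4\kappa$.

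For uniqueness, note that $F$ determines $\alpha$ and $|\beta|$. Indeed, $\ker\beta$ is the locus where $F$ is not smooth. Two decompositions thus satisfy $\alpha=\tilde\alpha+c|\beta|$ at each point, and squaring gives $c=0$, since $\tilde\alpha|\beta|$ is not a polynomial. Hence two admissible immersions inducing $F$ have lifts with the same $W$, after one lift is multiplied by a map into $U(1)\times U(n-1)$. They then have the same $\Phi$, because $\lambda,\eta,\Psi$ are the components of the Chern connection of $\alpha$. So the lifts differ by a constant element of $\cG_\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
The metrics in (1) are independent of $z$, so they are weakly K\"ahler with $K_F=0$. For the map \eqref{nf}, put $e=(1,g)$ and $\nu=(0,d\zeta)$, regarded as columns. Then
\[df=ee^Tdw+w\,d(ee^T)+e\nu^T+\nu e^T .\]
So $f$ is admissible near the origin, and Proposition \ref{imm} gives sufficiency.

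For necessity, the case $\lambda\equiv0$ is Lemma \ref{l51}. Otherwise $b=1$, and near a given point $p$ we have $F=f^*F_\kappa$ with $f$ admissible. Normalize the lift by $\mathsf g(p)=I$. Then the first column $(z_1,z')$ of $f$ is a system of coordinates centred at $p$. Let $\tilde H$ be the lower right block of $f$. The tangent spaces of $f$ are determined by $e=(1,y)$, where $y$ is holomorphic and $y(p)=0$. Admissibility means that
\[d\tilde H=y\,dz'^T+dz'\,y^T-yy^Tdz_1 .\]
Differentiating this gives \eqref{pi} with $dy$ and $dz'-y\,dz_1$ in place of $\pi$ and $\theta$. Hence $dy=h\,(dz'-y\,dz_1)$ for a holomorphic function $h$.

Use the coordinates $w=z_1$ and $\zeta=z'-z_1y$. Then $d\zeta=(1-wh)(dz'-y\,dz_1)$, so $dy$ is a scalar multiple of $d\zeta$. Thus $y=g(\zeta)$. If $n\geq3$, a map whose Jacobian matrix is everywhere scalar is affine, so $g=\lambda_0\zeta$. Replacing $f$ by $UfU^T$ with a suitable $U=\operatorname{diag}(e^{i\varphi},I)$ makes $\lambda_0\geq0$.

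Finally, $H=\tilde H-wgg^T$ satisfies $dH=g\,d\zeta^T+d\zeta\,g^T$ and $H(p)=0$. This gives \eqref{nf}. The uniqueness of $f$ is contained in Proposition \ref{imm}.
\end{proof}

By \eqref{df}, $e$ is proportional to the first column of $(P^*)^{-1}$. At $p$ this gives $dy=\Phi_{21}=\lambda\,d\zeta$. Hence, for $n\geq3$,
\begin{equation}\label{l0}
\lambda_0=|\lambda(p)| .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t3}]
Since $\alpha\leq F\leq(1+b)\alpha$, the metric $\alpha$ is complete. If $\lambda\equiv0$, Lemma \ref{l51} gives $\kappa=0$, and it gives (1) when $M$ is simply connected.

Suppose that $\lambda\not\equiv0$, so that $b=1$. On $\{\lambda\neq0\}$ consider the real vector field $V=-(\bar\lambda B+\lambda\bar B)/|\lambda|$, which has constant length. By \eqref{dl},
\[d|\lambda|^2\equiv-2(|\lambda|^2+\kappa)(\lambda\beta+\bar\lambda\bar\beta)\quad\text{modulo }\theta,\bar\theta .\]
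Therefore
\begin{equation}\label{ric}
V|\lambda|=2(|\lambda|^2+\kappa).
\end{equation}
If $|\lambda|^2+\kappa>0$ at a point where $\lambda\neq0$, then $|\lambda|$ tends to infinity in finite time along the integral curve of $V$. This contradicts completeness. Hence $\kappa=-1$ and $|\lambda|\leq1$. Only (2) remains to be proved.

We first examine the two models. The image of $\mathbb E$ is the intersection of $\Sk_{-1}$ with the subspace $\{Z_{22}=0\}$. It is closed, convex and admissible. So $\mathbb E$ is complete, simply connected and weakly K\"ahler of curvature $-4$. By \eqref{l0}, $\lambda=0$ at its origin.

For $\mathbb H$, use the Cayley transform to identify $\Sk_{-1}$ with the half-space $\{\operatorname{Im}Z>0\}$. There $F_{-1}(Z,X)=\frac12\|C^{-1}X(C^{-1})^T\|$ for any real $C$ with $CC^T=\operatorname{Im}Z$. The map $z\mapsto\left(\begin{smallmatrix}z_1&z'^T\\ z'&iI\end{smallmatrix}\right)$ identifies $\mathbb H$ with the closed, convex, admissible submanifold $\{Z_{22}=iI\}$. Taking
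\[C=\begin{pmatrix}\sqrt\varrho&\operatorname{Im}z'^T\\ 0&I\end{pmatrix}\]
shows that the induced metric is \eqref{H}. The maps $Z\mapsto CZC^T+S$, with $C$ of this shape and $S$ real symmetric with $S_{22}=0$, act transitively and isometrically on $\mathbb H$. So $|\lambda|$ is constant on $\mathbb H$. It is nonzero by Lemma \ref{l51}, and it equals $1$ by \eqref{ric}. In particular $\mathbb E$ and $\mathbb H$ are not holomorphically isometric.

Now let $M$ be simply connected, with $n\geq3$ and $\kappa=-1$. By Proposition \ref{imm}, a local immersion continues analytically along every path. It thus extends to an admissible $f:M\to\Sk_{-1}$ with $f^*F_{-1}=F$.

If $|\lambda|<1$ somewhere, then \eqref{ric} and completeness show that $\lambda$ vanishes at some point. By \eqref{nf} and \eqref{l0}, after composition with an element of $\cG_{-1}$ the map $f$ sends a neighbourhood of that point into $\mathbb E$. Otherwise $|\lambda|\equiv1$. Then $M$ and $\mathbb H$ have the same normal form \eqref{nf}, and we may assume that $f$ sends an open set into $\mathbb H$.

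In either case the identity theorem shows that $f$ maps all of $M$ into the model. It is a local isometry of Hermitian metrics with complete source, so it is a covering. Since the model is simply connected, $f$ is a holomorphic isometry.
\end{proof}

\end{document}
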